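\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\Ad}{\mathbb A}\newcommand{\EE}{\mathbf E}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cH}{\mathcal H}\newcommand{\cZ}{\mathcal Z}\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}\newcommand{\cB}{\mathcal B}\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}\newcommand{\fg}{\mathfrak g}\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}\newcommand{\fv}{\mathfrak v}\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\title{Extreme value theory for unipotent flows on the space of lattices}
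\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\subsection*{Abstract}
We determine the extreme value distribution of the shortest vector along unipotent flows on the space of unimodular lattices in dimension $d\geq4$. It was known for generators of rank one, where it is not a Gumbel distribution. We show that every other unipotent flow obeys the Gumbel law, and that its deep cusp excursions converge to a Poisson process. As an application we obtain an exponential law for the smallest value of a random quadratic form of signature $(2,2)$.

\section{Introduction}

Let $\mathcal L_d=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular lattices, with Haar probability measure $m$. Fix a norm on $\R^d$ with open unit ball $B$. For a one-parameter subgroup $u_t=\exp(tE)$ put
\[
\Delta(\Lambda)=\max_{v\in\Lambda\setminus\{0\}}\log\frac1{\|v\|},\qquad M_T(\Lambda)=\max_{0\leq t\leq T}\Delta(u_t\Lambda).
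\]
A logarithm law gives the leading term $\frac1d\log T$ of $M_T$. Such laws go back to Sullivan \cite{Su}. They were proved by Kleinbock and Margulis \cite{KM} for diagonal flows and by Athreya and Margulis \cite{AM} for unipotent flows. An extreme value law is the finer statement that $M_T-\frac1d\log T$ converges in distribution.

Kirsebom \cite{K1} studied this question for random walks on homogeneous spaces, and then for one-parameter subgroups \cite{K2}. He obtained Gumbel bounds and limits along sparse sequences of times, where the observations become nearly independent. Gumbel laws for hyperbolic geodesic flows are in \cite{Po,DFL}.

Unipotent flows have zero entropy and mix only polynomially. Kirsebom and Mallahi-Karai \cite{KMK} found an extreme value law for $d=2$, and Marklof and Pollicott \cite{MP} extended it to other hyperbolic surfaces. Marklof, Str\"ombergsson and Yu \cite{MSY} treated a class of unipotent actions on $\mathcal L_d$ whose one-parameter members are those with $\operatorname{rank}E=1$, and asked about more general actions. In these cases a diagonal matrix turns the event into a fixed event on the space of lattices, and the limit is not Gumbel.

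When $\operatorname{rank}E\geq2$ there is no such renormalization. One has to count lattice points in a very thin neighbourhood of a curved variety, as in the Berry--Tabor problem (see \cite{KMW} for recent results on pair correlation). The number of random parameters is fixed, and Rogers' formula controls only finitely many moments. We use no moment beyond the third. Instead we show that a non-Poisson limit would have a Lie group of symmetries with contradictory properties.

\subsection{Shortest vectors}

\begin{thm}\label{gumbel}
Let $d\geq4$ and let $E$ be a nilpotent $d\times d$ matrix of rank at least $2$. For every probability measure $\nu\ll m$ and every $r\in\R$,
\[
\lim_{T\to\infty}\nu\Big(M_T\leq r+\frac1d\log T\Big)=e^{-w_Ee^{-dr}},\qquad
w_E=\frac1{2\zeta(d)}\lim_{T\to\infty}\frac1T\vol\bigcup_{0\leq t\leq T}u_tB .
\]
\end{thm}

Together with \cite{MSY} this settles the one-parameter problem for $d\geq4$.

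\begin{cor}\label{dich}
For $d\geq4$ and every nilpotent $E\neq0$, the variable $M_T-\frac1d\log T$ has a limiting distribution under $m$. It is Gumbel if and only if $\operatorname{rank}E\geq2$.
\end{cor}

Up to conjugacy one unipotent flow remains untreated, the regular one on $\mathcal L_3$. Our proof does not cover it, and it gives no rate of convergence.

\subsection{Hitting times}

In Section \ref{setup} we construct a hypersurface $\cW=-\cW$ which meets almost every $u_t$-orbit in $\R^d$ exactly once. Define $\lambda$ on $\cW$ by $dv=dt\,d\lambda(w)$ for $v=u_{-t}w$. Put $\cZ=\R\times\cW$. The map
\[
\chi_T:\cZ\to\R^d,\qquad \chi_T(\theta,w)=T^{-1/d}u_{-T\theta}w
\]
carries $d\theta\,d\lambda$ to Lebesgue measure. We have $\chi_T(\theta,w)\in\Lambda$ exactly when the lattice at time $T\theta$ contains the short vector $T^{-1/d}w$.

\begin{thm}\label{poisson}
Under the assumptions of Theorem \ref{gumbel}, let $\Lambda$ have law $\nu$. The points $\pm\chi_T^{-1}(v)$, with $v\in\Lambda$ primitive, converge in distribution to a Poisson process on $\cZ/\pm$ of intensity $\zeta(d)^{-1}d\theta\,d\lambda$.
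\end{thm}

\subsection{Small values of quadratic forms}

\begin{cor}\label{forms}
Let $\mathsf q(v)=v_1v_4-v_2v_3$, let $|\cdot|$ be the Euclidean norm and let $\nu\ll m$ on $\mathcal L_4$. For $t\geq0$,
\[
\lim_{R\to\infty}\nu\Big(\min_{v\in\Lambda,\ 0<|v|\leq R}|\mathsf q(v)|>tR^{-2}\Big)=e^{-\pi^2t/\zeta(4)} .
\]
\end{cor}

\subsection{Structure of the paper}

We attach to each lattice vector a $q$-adic hyperplane, which records the Hecke neighbours in which the vector survives. Section \ref{general} is a general theory of such hyperplane processes. It shows that a deviation from the Poisson law persists in a factor whose self-joinings near the diagonal are all graphs. Section \ref{limit} constructs the limit process and contains all the arithmetic. Section \ref{symm} shows that the symmetries of the factor form a Lie group, and singles out its polynomial shears of highest degree. Section \ref{count} counts orbit segments of these shears in two incompatible ways. The main results follow in Section \ref{proofs}.

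Several ideas are borrowed. The pairwise independence of stationary hyperplanes is due to Davidson and Krickeberg; see Kallenberg \cite{Ka}, whose lattice example shows that it does not by itself give the Poisson law. Lemma \ref{sated} follows Austin's sated extensions \cite{Au}. Comparing nearby orbits through their polynomial divergence is Ratner's method \cite{Ra}. Obtaining entropy from contracted symmetries is in the spirit of Margulis and Tomanov \cite{MT}.

\section{General theory of hyperplane processes}\label{general}

\subsection{Weights}

Fix a prime $q$ and an integer $k\geq3$. Let $A=(\Q_q/\Z_q)^k$, with finite subgroups $A(j)=q^{-j}\Z_q^k/\Z_q^k$. A \emph{direction} is a point $\ell\in\mathbb P^{k-1}(\Q_q)$, represented by a primitive vector. A \emph{plane} of direction $\ell$ is a coset of $A_\ell=\{a:\ell\cdot a=0\}$. A \emph{system} is an ergodic measure preserving action of $A$ on a standard probability space. In particular extensions are always ergodic.

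A \emph{weight} on a system $X$ is a measurable real function $f(\omega,\ell)$, nonzero for countably many $\ell$ for each $\omega$, such that $f(a\omega,\ell)=f(\omega,\ell)$ for $a\in A_\ell$. We require $\EE\sum_\ell f^2\delta_\ell$ to be a finite absolutely continuous measure. We regard $f(a\omega,\ell)$ as the value of $f$ on the plane $a+A_\ell$. Write
\[
\Sigma f=\sum_\ell f(\cdot,\ell),\qquad \int f=\EE\,\Sigma f,\qquad \|f\|_1=\int|f|,\qquad\|f\|^2=\int f^2 .
\]
The weights form a Hilbert space $\cH(X)$. The \emph{law} of $f$ is the law of the random field $a\mapsto\sum_\ell f(a\omega,\ell)\delta_\ell$.

\begin{lemma}\label{indep}
Let $\nu_1,\dots,\nu_p$, $p\leq3$, be random measures on directions, defined on a system and of finite mean. Suppose $\nu_i(a\omega)=\nu_i(\omega)$ on $\{\ell:a\in A_\ell\}$. Then $\EE\bigotimes\nu_i=\bigotimes\EE\nu_i$ on the set of linearly independent $p$-tuples.
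\end{lemma}
\begin{proof}
Take small neighbourhoods $D_i$ of independent directions. There is a $\Z_q$-lattice $\mathcal O\subset\Q_q^k$ which every $(\ell_1,\dots,\ell_p)\in\prod D_i$ maps onto $\Z_q^p$. For large $j$, planes with such directions are independent events in the finite group $q^{-j}\mathcal O/\Z_q^k$. The function $a\mapsto\nu_i(a\omega)(D_i)$ is a superposition of indicators of such planes. So the average of the product of these functions over the group is the product of their averages. Let $j\to\infty$ and apply the ergodic theorem for nonnegative functions.
\end{proof}

It follows that for integrable weights
\begin{equation}\label{iso}
\EE\Big(\Sigma f-\int f\Big)^2=\|f\|^2 .
\end{equation}
We record three consequences.

First, the average $f^{(j)}$ of the weights $f(a\,\cdot,\cdot)$ over $a\in A(j)$ tends to $0$ in $\cH(X)$.

Second, $\cH(X)$ is separable. We call the planes in the supports of a dense sequence the \emph{planes of $X$}. The values of that sequence on a plane, together with its direction, form its \emph{type}. Thus $\cH(X)=L^2(\bT_X)$ for a $\sigma$-finite space $\bT_X$ of types.

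Third, let $X'$ be a factor of $X$ and let $f\geq0$ be integrable. The orthogonal projection $g$ of $f$ on $\cH(X')$ is the atomic part of $\EE[\sum f\delta_\ell\mid X']$. So projection preserves positivity and increases neither $\|f\|_1$ nor $\sup f$. The non-atomic part has variance zero by Lemma \ref{indep}. Hence
\begin{equation}\label{proj}
\EE\Big[\Sigma f-\int f\,\Big|\,X'\Big]=\Sigma g-\int g .
\end{equation}

\subsection{A compact extension}

The \emph{pair measure} of a system is the expectation of the sum over ordered pairs of its distinct planes through $0$. By Lemma \ref{indep}, $\cH(X)\otimes\cH(X)$ embeds isometrically in $L^2$ of the pair measure.

\begin{lemma}\label{sated}
Every system $Y$ has an extension $Y^+$ by a compact group $C_0$ with these properties.
\begin{enumerate}
\item Let $X$ extend $Y^+$, let $\alpha,\alpha'\in\cH(X)$ and $\alpha\perp\cH(Y^+)$. Then $\alpha\otimes\alpha'$ is orthogonal to $L^2$ of the pair measure of $Y^+$.
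\item Every automorphism of $Y$ which normalizes $A$ through an element of $\SL_k(\Z_q)$ lifts to $Y^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $h$ in $L^2$ of the pair measure of $Y$ and an extension $X$, let $h_X$ be the projection of $h$ on $\cH(X)\otimes\cH(X)$. Its norm is at most $\|h\|$ and increases with $X$. Countably many extensions have a common extension. So one $X$ maximizes $\|h_X\|$ for a dense sequence of $h$, hence for all $h$.

Let $\mathcal S\subset\cH(X)$ be the smallest closed subspace with $h_X\in\mathcal S\otimes\mathcal S$ for all $h$. Let $Y_1$ be the factor generated by $Y$ and $\mathcal S$. In an ergodic joining over $Y$ of two such extensions, maximality forces the two versions of $h_X$ to agree. So the two versions of $\mathcal S$ agree, and the joining is the graph of an isomorphism. Thus $Y_1$ is unique over $Y$, and the automorphisms in (2) lift to it.

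Repeat the construction to get $Y_2,Y_3,\dots$, and let $Y^+$ be the inverse limit. Property (2) follows. Property (1) holds for pair functions on each $Y_i$, and these are dense. By induction every ergodic self-joining of $Y^+$ over $Y$ is the graph of an automorphism. By Veech's theorem \cite{Ve,dJR}, an extension with this property is a compact group extension.
\end{proof}

\subsection{The generating functional}

Fix $I>0$. Call a weight \emph{admissible} if $0\leq f\leq\frac12$ and $\int f\leq I$. Put
\[
Z_f=e^{\int f}\prod_\ell(1-f(\cdot,\ell)),\qquad\Phi(f)=\EE Z_f,\qquad\Theta(f)=\int f^{3/2}.
\]
For a Poisson process $\Phi=1$. We have $0\leq Z_f\leq e^I$. By \eqref{iso}, the map $f\mapsto Z_f$ is uniformly continuous in probability. So $\Phi$ is continuous on admissible weights, and so is $\Theta$. With $S(\alpha)=\Sigma\frac{\alpha}{1-f}-\int\alpha$,
\[
\Phi'(f)\alpha=-\EE Z_fS(\alpha),\qquad
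\Phi''(f)(\alpha,\alpha')=\EE Z_f\Big(S(\alpha)S(\alpha')-\Sigma\frac{\alpha\alpha'}{(1-f)^2}\Big).
\]
The diagonal terms cancel in $\Phi''$. Hence Lemma \ref{indep} gives
\begin{equation}\label{hess}
|\Phi''(f)(\alpha,\alpha')|\ll_I\min\big(\|\alpha\|\|\alpha'\|,\ \|\alpha\|_1\|\alpha'\|_1\big).
\end{equation}
If $f$ lives on a factor, then $\Phi'(f)\alpha$ and $\Theta'(f)\alpha$ depend only on the projection of $\alpha$ to that factor. For $\Phi'$ this follows from \eqref{proj}.

\begin{lemma}\label{conserve}
For every $b>0$ there is $\eps_0>0$ with the following property. Let $f$ be admissible on an extension of $Y^+$, with projection $g$ on $\cH(Y^+)$. If $\|f-g\|\leq\eps_0$, then
\[
|\Phi'(f)(f-g)|\leq b\,\Theta'(f)(f-g).
\]
\end{lemma}
\begin{proof}
Put $\alpha=f-g$ and $f_t=g+t\alpha$. Since $\Phi'(g)\alpha=\Theta'(g)\alpha=0$,
\[
\Phi'(f)\alpha=\int_0^1\Phi''(f_t)(\alpha,\alpha)\,dt,\qquad
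e:=\Theta'(f)\alpha=\frac32\int\frac{\alpha^2}{\sqrt f+\sqrt g}\geq\|\alpha\|^2 .
\]
Fix a small $\gamma>0$. Write $\alpha=\alpha_1+\alpha_2+\alpha_3$, the restrictions to
\[
\{|\alpha|>\gamma/2\},\qquad\{|\alpha|\leq\gamma/2,\ g\leq\gamma\},\qquad D=\{|\alpha|\leq\gamma/2,\ g>\gamma\}.
\]
Then $\|\alpha_1\|_1\ll_\gamma\|\alpha\|^2$, $\|\alpha_2\|^2\ll\gamma^{1/2}e$ and $\|\alpha_3\|_1\ll_\gamma\|\alpha\|$. By \eqref{hess},
\[
\Phi''(f_t)(\alpha,\alpha)=\Phi''(f_t)(\alpha_3,\alpha_3)+O(\gamma^{1/4}e)+O_\gamma(\|\alpha\|^3).
\]

Let $N$ be the number of planes of $D$ through $0$. For all $t$ we have $Z_{f_t}\leq e^I(1-\gamma/2)^N$. So $(1+N)(Z_{f_t}-Z_g)$ is bounded in terms of $\gamma$, and it tends to $0$ in probability uniformly as $\eps_0\to0$. Also $(1-f_t)^{-1}-(1-g)^{-1}=O(|\alpha|)$, and $D$ has intensity at most $I/\gamma$. Expand $\Phi''$ into a sum over pairs, sums over single planes and a constant term. Applying Cauchy--Schwarz to each gives
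\[
|(\Phi''(f_t)-\Phi''(g))(\alpha_3,\alpha_3)|\leq o(1)\|\alpha\|^2\qquad(\eps_0\to0,\ \gamma\text{ fixed}).
\]

Finally, the weight $\alpha1_{g>\gamma}=\alpha_3+\alpha_11_{g>\gamma}$ is orthogonal to $\cH(Y^+)$. By Lemma \ref{sated}(1) and the same expansion, it lies in the kernel of $\Phi''(g)$. So \eqref{hess} gives $\Phi''(g)(\alpha_3,\alpha_3)=O_\gamma(\|\alpha\|^4)$. Choose first $\gamma$ and then $\eps_0$.
\end{proof}

\subsection{A rigid factor}

Suppose $G_0\times K$ acts continuously on $Y$. Here $G_0$ is a connected Lie group commuting with $A$, and $K$ is a compact group normalizing $A$ through $\SL_k(\Z_q)$. The lifts to $Y^+$ form a Polish group $\widehat G$, an extension of $G_0\times K$ by $C_0$. It is therefore locally compact. Let $K^+$ be the compact preimage of $K$.

\begin{thm}\label{rigid}
Let $f_0$ be a $K$-invariant admissible weight on $Y$ and let $\delta>0$. There is a $\widehat G$-invariant factor $Y^\sharp$ of $Y^+$ such that the projection $f_*$ of $f_0$ on $\cH(Y^\sharp)$ satisfies $|\Phi(f_*)-\Phi(f_0)|\leq\delta$. There are also $\eps_0>0$ and a locally compact group $G$ of automorphisms of $Y^\sharp$, normalizing $A$ through $\SL_k(\Z_q)$ and containing the image of $\widehat G$, such that:
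\begin{enumerate}
\item the set $\{g\in G:\|gf_*-f_*\|\leq\eps_0\}$ is compact;
\item an ergodic self-joining of $Y^\sharp$ in which the two copies of $f_*$ are at distance less than $\eps_0/2$ is the graph of an element of $G$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $b$ with $b\Theta(f_0)\leq\delta$, and take $\eps_0$ from Lemma \ref{conserve}.

\emph{Step 1: construction of $f_*$.} Let $J$ be an ergodic self-joining of $Y^+$. Let $R_J$ be the operator on $\cH(Y^+)$ which projects from the first copy to the second and back. It satisfies $0\leq R_J\leq1$ and preserves admissibility. The number $\langle f-R_Jf,f\rangle$ is the squared distance from $f$ to the second copy of $\cH(Y^+)$. So for admissible $f$,
\begin{equation}\label{grad}
\langle f-R_Jf,f\rangle\leq\eps_0^2\quad\Longrightarrow\quad|\Phi'(f)(f-R_Jf)|\leq b\,\Theta'(f)(f-R_Jf).
\end{equation}

For a $K^+$-invariant family $\cJ$ of such joinings, let $f_\cJ$ be the projection of $f_0$ on the common fixed space of the $R_J$, $J\in\cJ$. It is admissible and $K^+$-invariant. The condition
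\begin{equation}\label{zorn}
|\Phi(f_\cJ)-\Phi(f_0)|\leq b\,(\Theta(f_0)-\Theta(f_\cJ))
\end{equation}
holds for the empty family and passes to increasing unions. Take a maximal family $\cJ$ satisfying it, and put $f_*=f_\cJ$.

We claim that $\cJ$ contains every $J_0$ with $\langle f_*-R_{J_0}f_*,f_*\rangle\leq\eps_0^2$. Take $J_1,\dots,J_p\in\cJ$. Let $\bar R_i$ be the average of the $K^+$-conjugates of $R_{J_i}$, and put
\[
f_t=\exp\Big(-t\sum_{i=0}^p(1-\bar R_i)\Big)f_* .
\]
These weights are admissible and $K^+$-invariant. The sum $\sum_i\langle f_t-R_{J_i}f_t,f_t\rangle$ decreases in $t$, so every term stays at most $\eps_0^2$. By \eqref{grad}, $|\frac d{dt}\Phi(f_t)|\leq-b\frac d{dt}\Theta(f_t)$. Let $t\to\infty$ and then let the finite subfamily exhaust $\cJ$. We find that \eqref{zorn} survives the addition of $J_0$ and its conjugates. Maximality proves the claim.

The claim has the following consequence.
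\begin{quote}
(R) If a weight on an extension of $Y^+$ has the law of $f_*$ and lies within $\eps_0$ of $\cH(Y^+)$, then it belongs to $\cH(Y^+)$.
\end{quote}
Indeed, after a further extension that weight is $f_*$ on another copy of $Y^+$.

\emph{Step 2: local compactness.} Let $\mathcal M\subset\cH(Y^+)$ be the set of weights with the law of $f_*$. We show that its closed balls of radius $\eps_0$ are compact. Let $f_i$ lie in the ball about $f\in\mathcal M$. We may assume that $f_i\to g$ weakly, and that the joint laws of $Y^+$ and $f_i$ converge to a joining of $Y^+$ with a copy $f'$ of $f_*$.

Let $\alpha\geq0$ be an integrable weight on $Y^+$. By \eqref{iso}, the $A(j)$-average of $\Sigma(\alpha f_i)$ is within $\|\alpha^{(j)}\|$ of $\langle\alpha,f_i\rangle$ in $L^2$. Partition the directions into small balls $D$. By Lemma \ref{indep}, $\sum_D\Sigma(\alpha1_D)\Sigma(f_i1_D)$ approximates $\Sigma(\alpha f_i)$ in $L^1$, uniformly in $i$. So we may pass to the limit, and the averages of $\Sigma(\alpha f')$ tend to the constant $\langle\alpha,g\rangle$.

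Thus in almost every ergodic component $f'$ projects to $g$, and $\|f'-f\|\leq\eps_0$. By (R), $f'=g$. Hence $g\in\mathcal M$ and $\|g\|=\|f_i\|$, so the convergence is strong.

\emph{Step 3: the group.} Let $\cE$ consist of the points of $\mathcal M$ which can be reached from $f_*$ by steps of length less than $\eps_0/2$. Let $Y^\sharp$ be the factor generated by $\cE$. Let $G$ be the group of automorphisms of $Y^\sharp$ which normalize $A$ through $\SL_k(\Z_q)$ and map $\cE$ onto itself. The points reached in a bounded number of steps form a precompact set. So the Arzel\`a--Ascoli theorem gives (1), and $G$ is locally compact. The group $\widehat G$ is generated by $K^+$ and any identity neighbourhood, so it preserves $\cE$.

Lift a joining as in (2) to an ergodic self-joining of $Y^+$. Applying (R) along chains shows that each copy of $\cE$ is contained in the other. This proves (2). The same argument shows that for $J\in\cJ$ the first copy of $Y^\sharp$ is a factor of the second copy of $Y^+$. So $\cH(Y^\sharp)$ lies in the common fixed space of the $R_J$. It contains $f_*$, so $f_*$ is the projection of $f_0$ on it.
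\end{proof}

\section{The limit process of a unipotent flow}\label{limit}

\subsection{Notation and setup}\label{setup}

From now on $d\geq4$, $\operatorname{rank}E\geq2$ and $k=d-1$. Complete $E$ to an $\mathfrak{sl}_2$-triple $(E,H,F)$. Choose a scalar product making the eigenspaces of $H$ orthogonal. Let $n\geq1$ be the largest eigenvalue of $H$, and let $\bar w$ be the component of $w\in\R^d$ with eigenvalue $-n$. The set
\[
\cW=\{w:\bar w\neq0,\ \langle w,E\bar w\rangle=0\}
\]
meets each orbit with $\bar w\ne0$ once. We identify it with the space of these orbits, so the centralizer of $E$ acts on it.

Let $\mathfrak c_j$ be the part of $\operatorname{ad}H$-weight $j$ in the centralizer of $E$. The unipotent group $\mathsf N=\exp\bigoplus_{j\geq1}\mathfrak c_j$ is transitive on each fibre of $w\mapsto\bar w$, because $\mathfrak c_j\bar w$ is the whole eigenspace of eigenvalue $j-n$. The orbits of its one-parameter subgroups are polynomial curves in $\cW$ of bounded degree. The centralizer of the triple contains a copy $\mathsf S$ of the special linear group of the $(-n)$-eigenspace.

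Pull linear vector fields back by $\chi_T$. As $T\to\infty$ they have the following limits, locally uniformly with all derivatives:
\begin{equation}\label{fields}
-TE\to\partial_\theta,\qquad H\to2\theta\partial_\theta+H,\qquad F/T\to\theta^2\partial_\theta+\theta H,\qquad Z\to Z\quad(Z\in\mathfrak c_j).
\end{equation}
On the right a matrix stands for the field it induces on $\cW$. These formulas follow from $\operatorname{Ad}(u_s)H=H-2sE$ and $\operatorname{Ad}(u_s)F=F+sH-s^2E$.

The first three limits integrate to an action of $\SL_2(\R)$, once a fibre over $\theta=\infty$ is added. This fibre is a null set and we ignore it. Let $G_0$ be the connected Lie group generated by this action, $\mathsf N$ and $\mathsf S$. It preserves $d\theta\,d\lambda$ and is transitive on $\cZ/\pm$. Its Lie algebra $\fg_0$ contains $p(\theta)Z$ for $Z\in\mathfrak c_j$, $j\geq1$ and $\deg p\leq j$.

\subsubsection{Hecke neighbours}

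Let $g$ be Haar distributed in $\SL_d(\Ad)/\SL_d(\Q)$, where $\Ad$ denotes the adeles. Consider the $v\in g\Q^d$ such that $v_p$ is primitive in $\Z_p^d$ for all $p\neq q$, and $v_q=(z,l)\in\Q_q\times\Z_q^k$ with $l$ primitive. The \emph{label} $(l,(v_p)_{p\ne q})$ lies in a compact set $\mathsf L$, on which
\[
K=\SL_k(\Z_q)\times\prod_{p\neq q}\SL_d(\Z_p)
\]
is transitive. To $\pm v$ we attach the plane $\{a:z+l\cdot a\in\Z_q\}$. Its \emph{mark} is the point of $\bM=(\cZ\times\mathsf L)/\pm$ given by $\chi_T^{-1}(v_\infty)$ and the label. The maps $(z,l)\mapsto(z+l\cdot a,l)$ show that this process $\xi_T$ of marked planes is stationary under $A$. The planes through $0$ correspond to the primitive vectors of a lattice of law $m$, except that a proportion $O(q^{-k})$ of the intensity is missing.

We use two known facts.

\smallskip
(W) \cite{We}. For $j<d$, the linearly independent $j$-tuples in $g\Q^d$ have Haar measure on $(\Ad^d)^j$ as their intensity. Conditionally on such a tuple, $g$ has the invariant probability measure on a closed orbit of its stabilizer $(\SL_{d-j}\ltimes\mathrm{Mat}_{(d-j)\times j})(\Ad)$.

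\smallskip
(D) Let $\mathbf L=\SL_e\ltimes\mathrm{Mat}_{e\times j}$ with $e\geq2$, $j\geq0$. Consider unit vectors of mean zero in $L^2(\mathbf L(\Ad)/\mathbf L(\Q))$ which are fixed by a given open subgroup of $\SL_e(\Q_q)$. Their matrix coefficients on $\SL_e(\Q_q)$ tend to zero at infinity, uniformly in the vectors. See \cite{GMO} for functions invariant under the unipotent radical, and \cite{HT,Oh} for the orthogonal complement.

\smallskip
Fix a sequence $T\to\infty$ along which $\xi_T$ converges in law. Let $\xi$ be the limit and $Y$ its probability space. By (W) with $j=1,2$, the limit has the same intensity, and no two of its planes are parallel. By (D) with $j=0$, it is ergodic under $A$. By \eqref{fields}, it is invariant under $G_0\times K$.

\subsection{The planes carry no hidden information}

\begin{lemma}\label{visible}
Every weight on $Y^+$ supported on the planes of $\xi$ is a function of the mark.
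\end{lemma}
\begin{proof}
Otherwise there is a nonzero bounded weight, supported on a compact set of marks, which is orthogonal to all functions of the mark. Convolve it with a suitable character of $C_0$. This gives such weights $e_1,\dots,e_p$ which are orthonormal and span a $C_0$-invariant space. The pair function $\kappa=\sum e_i\otimes e_i$ is $C_0$-invariant, so it is defined on $Y$. For a pair with directions $\ell,\ell'$ it is invariant under $A_\ell\cap A_{\ell'}$. By Lemma \ref{indep}, its conditional mean given the two marks is zero, and
\begin{equation}\label{trace}
\EE\sum\kappa(x_1,x_2)\kappa(x_2,x_3)\kappa(x_3,x_1)=p .
\end{equation}
The sum is over triples of planes through $0$ with independent directions.

By (W) and Lemma \ref{indep}, the numbers of such pairs and triples have the same expectations for $\xi_T$ as for $\xi$. They are therefore uniformly integrable. So the pair and triple measures converge. Moreover a bounded function which is small in measure for pairs is small in measure for triples, uniformly in $T$.

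Approximate $\kappa$ within a small $\delta'$ in $L^2$ by a symmetric continuous function $\kappa_0$ with the same bound. We take it compactly supported in the two marks, depending on a compact part of the configuration, and locally constant in the labels. Let $h_T$ be the conditional mean of $\kappa_0$ for $\xi_T$, given the two marks. Every weak limit of $h_T$ has norm at most $\delta'$.

The average of $\kappa_0$ over $A(i)\cap A_\ell\cap A_{\ell'}$ is still within $\delta'$ of $\kappa$. The group $\{a\in\Q_q^k:\ell\cdot a=\ell'\cdot a=0\}$ is noncompact. It lies in a Levi factor $\SL_{d-2}(\Q_q)$ of the stabilizer of the two vectors. So by (W) and (D), for $\xi_T$ these averages tend to $h_T$ in $L^2$ as $i\to\infty$, uniformly in $T$. Now \eqref{trace} and (W) with $j=3$ give $\operatorname{tr}h_T^3\geq p/2$ for small $\delta'$ and large $T$, where $h_T$ is viewed as an operator on $L^2(\bM)$. Its Hilbert--Schmidt norm is at most $2\sqrt p$. So its largest eigenvalue is at least $1/8$. Let $\varphi_T$ be a corresponding unit eigenfunction.

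We show that $\varphi_T$ does not oscillate in the real variables. Pass to an ultraproduct in $T$. The top eigenspace of $(h_T)$ is finite dimensional. Call a sequence in $\SL_d(\R)$ \emph{infinitesimal} if its action on $\cZ$ tends to the identity. Such sequences commute with $(h_T)$, because $\kappa_0$ is continuous and $\SL_d(\R)$ preserves Haar measure. So they act unitarily on the eigenspace.

Let $X_T$ be one of the following: $TE$; a conjugate of $F/T$ by $u_{T\theta_0}$; an element of $\mathfrak c_j$ with $j\geq1$; a root vector of $\mathsf S$. It is rescaled by a one-parameter group whose action on $\cZ$ also converges. The sequences with parameters tending to zero in the resulting $ax+b$ group form a divisible solvable group. The closure of its image on the eigenspace is compact, connected and solvable, hence abelian. Every $(\exp s_TX_T)$ with $s_T\to0$ is a commutator in this group, so it fixes $(\varphi_T)$. Consequently
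\[
\lim_{s_0\to0}\lim_T\sup_{|s|\leq s_0}\|\varphi_T\circ\exp(sX_T)-\varphi_T\|=0 .
\]
The limits of the fields $X_T$ span every tangent space of $\cZ$. So, as in the Kolmogorov--Riesz criterion, $\varphi_T$ is close to its conditional expectation on the label and a fixed fine partition of the real variables.

Average $h_T$ over that partition in both variables. The resulting kernel has norm at least $1/10$. These kernels form a precompact family in $L^2$. Indeed $\kappa_0$ is invariant under a fixed compact open subgroup of the finite adelic group. Countably many orbits of that subgroup cover almost all pairs of finite adelic vectors, and the conditional mean is constant on each orbit. So some weak limit of $h_T$ has norm at least $1/10$. This is impossible for $\delta'<1/10$.
\end{proof}

\begin{lemma}\label{separate}
Let $\cB$ be a $G_0\times K$-invariant $\sigma$-algebra on $\bM$ which contains a set of finite positive measure. Then the coordinate $x=(\theta,\pm w)$ is $\cB$-measurable.
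\end{lemma}
\begin{proof}
By transitivity the measure is $\sigma$-finite on $\cB$. Let $\pi$ be the conditional distribution of $x$ given $\cB$. It is $K$-invariant, so it is a function $\pi_x$ of $x$. We may take it $G_0$-equivariant everywhere, with $x\in\operatorname{supp}\pi_x$. It suffices to show that $\pi_x$ determines $x$.

A transformation with polynomial orbits which preserves a probability measure fixes its support pointwise. Apply this to the maps
\[
(\theta',w')\mapsto(\theta',\,w'+p(\theta')\phi(\bar w')e)
\]
in $G_0$, where $\deg p\leq2n$, $\phi$ is linear and $He=ne$. Such a map fixes $x$ if $p(\theta)\phi(\bar w)=0$. Since $\operatorname{rank}E\geq2$, for every $w'$ we can choose $e\notin\R Ew'$. So on $\operatorname{supp}\pi_x$ we have $\theta'=\theta$ and $\bar w'\in\R\bar w$.

Suppose $\pi_{x'}=\pi_x$. Then $x'=gx$, where $g$ is the product of an element of $\mathsf N$ and an element of the torus of $\SL_2(\R)$ fixing $\theta$ and $\infty$. This $g$ preserves $\pi_x$ and multiplies $|\bar w|$ by a constant. The constant must be $1$, so we may take $g\in\mathsf N$. Then $g$ fixes $\operatorname{supp}\pi_x$, and $x'=x$.
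\end{proof}

\section{Symmetries of a non-Poisson limit}\label{symm}

In this section and the next we assume, for a contradiction, that Theorem \ref{poisson} fails for $\nu=m$. Then some subsequential limit is not Poisson. Its generating functional differs from the Poisson one at some $f_0\in C_c(\cZ/\pm)$ with $0\leq f_0\leq\frac12$. So there are $\delta,I>0$ such that for every large $q$, along a further subsequence, $f_0$ is an admissible weight on $Y$ with $|\Phi(f_0)-1|\geq3\delta$. We fix $q$ large in terms of $\delta$ and $I$.

\subsection{A Lie group of symmetries}

\begin{lemma}\label{lie}
There is a system $Y^\circ$ of planes marked by points of a manifold, and a connected Lie group which preserves its law and acts on the marks only. The manifold has an open subset $\cZ^\circ$ consisting of finitely many \emph{sheets}, each a copy of $\cZ/\pm$ or its double cover. On $\cZ^\circ$ the intensity is a multiple of $d\theta\,d\lambda$. The Lie algebra $\fg$ acts faithfully on $\cZ^\circ$ by analytic divergence free fields, and it contains $\fg_0$. The group $K$ normalizes $\fg$, commutes with $\fg_0$ and permutes the sheets transitively. Each sheet determines the direction modulo $q$. Moreover:
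\begin{enumerate}
\item Parallel planes marked in $\cZ^\circ$ have the same $(\theta,\pm w)$. For some $r_0$, at most half of the $A(r_0)$-translates of any such plane are marked in $\cZ^\circ$.
\item No nonzero element of $\fg$ is supported on the sheets of a single direction modulo $q$.
\item Let $Q$ be a sufficiently large compact subset of a given open set of full measure in $\cZ^\circ$. There are $\eps_1,t_0>0$ with the following property. Suppose that in an ergodic self-joining the planes marked in $Q$ have a mark within $t\leq t_0$ in the second copy, with exceptions of intensity at most $\eps_1$. Then the joining is the graph of $\exp X$, with $X\in\fg$ and $|X|\ll t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem \ref{rigid}. The stabilizer of $f_*$ in $G$ is compact, so it lies in an open almost connected subgroup $G'$. This subgroup contains the image of $\widehat G$. For some $\eps'<\eps_0/2$ it contains every $g$ with $\|gf_*-f_*\|\leq\eps'$. By the Gleason--Yamabe theorem \cite{MZ}, $G'$ has arbitrarily small compact normal subgroups $C$ with $G'/C$ a Lie group. Choose $C$ trivial on directions modulo $q$, and so small that the $C$-average $\bar f$ of $f_*$ satisfies
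\[
\|\bar f-f_*\|\leq\eps'/4,\qquad|\Phi(\bar f)-1|\geq\delta .
\]

Realize the action of $G'/C$ on $\bar\bT=\bT_{Y^\sharp}/C$ by Borel maps. By Lemma \ref{visible}, the mark of a plane of $\xi$ determines whether it is a plane of $Y^\sharp$, and if so its type. Since $f_*\neq0$, transitivity shows that almost all of them are planes of $Y^\sharp$. We get an equivariant map $\bM\to\bar\bT$ which does not increase intensity. Let $\cZ^\circ$ be its image; $\bar f$ is supported there.

The group $C\cap K^+$ projects onto an open subgroup of $K$, because a profinite Lie group is finite. So $\cZ^\circ$ is a finite union of $G_0$-orbits. Each has positive measure and is therefore open in its $G'/C$-orbit. Let $Y^\circ$ record the planes whose types modulo $C$ lie in the orbit of $\cZ^\circ$ under the identity component. The identity component of $G'$ commutes with $A$ and maps onto that of $G'/C$. Its image in the automorphism group of $Y^\circ$ is the required Lie group.

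(1) Consider the sets of types which are invariant under $C$ and under passing to parallel planes. Saturate a set of finite measure in $\cZ^\circ$ in this way. Its preimage in $\bM$ has finite measure, by mass transport, since $\xi$ has at most one plane in each direction. By Lemma \ref{separate} these sets determine $(\theta,\pm w)$. This describes the sheets and proves the first assertion. The proportion of $A(r)$-translates marked in $\cZ^\circ$ is invariant under $C$ and $\widehat G$, so it is a constant. It tends to zero because $f^{(r)}\to0$ when $f$ is the indicator of a compact set of coordinates.

(2) For a direction $\tau$ modulo $q$, let $N_\tau$ be the connected normal subgroup whose Lie algebra consists of the fields supported over $\tau$. Suppose one of these groups is nontrivial. Let $f_\tau$ be the part of $\bar f$ over $\tau$. The closed convex hull of $N_\tau f_\tau$ contains an invariant vector. If it were nonzero, Lemma \ref{separate} would apply to the sets invariant under all the $N_\tau$. The coordinates would then be invariant under these groups, which is false. So the hull contains $0$ for every $\tau$.

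The group $N_\tau$ fixes the other parts of $\bar f$. By \eqref{iso}, $\Sigma f_\tau$ is therefore uncorrelated with every bounded function of them. Also $\prod(1-f_\tau)=1-\Sigma f_\tau$ up to an error $O(\|f_\tau\|_1^2)$ in $L^1$, and $\|f_\tau\|_1\leq I/q$. Removing the classes one at a time gives $\Phi(\bar f)=1+O_I(1/q)$. This contradicts the choice of $q$.

(3) Approximate $\bar f$ by a continuous function supported in $Q$. For small $\eps_1,t_0$ the two copies of $\bar f$ are within $\eps'/2$. Lift the joining to $Y^\sharp$. By Theorem \ref{rigid} it is the graph of an element $g$ in a fixed compact subset of $G'$.

Take $\eps_1$ less than half the measure of $Q$ in each sheet. A limit of such elements as $t\to0$ fixes a set of positive measure in every sheet. By analyticity it acts trivially on the marks. So for small $t_0$ the element $g$ acts as $\exp X$ with $X$ small. Its displacement at $x$ is $X(x)+O(|X|^2)$. Since $\fg$ is finite dimensional, $|X(x)|\gg|X|$ on a subset of $Q$ whose measure is bounded below. Decreasing $\eps_1$ gives $|X|\ll t$.
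\end{proof}

By Lemma \ref{indep}, the marks in $\cZ^\circ$ of the planes through any given $a\in A$ have the first two moments of a Poisson process.

\subsection{Shears of highest degree}

Let $\fv\subset\fg$ consist of the fields with no $\partial_\theta$ component. It is a module for the $\mathfrak{sl}_2$ in \eqref{fields}. Let $\cC_j$ be the space of $c\in\fv$ which are independent of $\theta$ and satisfy $[H,c]=-jc$. Since $[\theta^2\partial_\theta+\theta H,\theta^ic]=(i-j)\theta^{i+1}c$, complete reducibility gives
\begin{equation}\label{vert}
\fv=\bigoplus_{i=0}^M\theta^i\fv_i,\qquad\fv_i=\bigoplus_{j=i}^M\cC_j,\qquad\cC_M\neq0 .
\end{equation}
The maps used in Lemma \ref{separate} show that $M\geq2n\geq2$. By maximality, $\cC_M$ commutes with $\cC_j$ for $j\geq1$. In particular it commutes with $\mathsf N$. Fix $c\in\cC_M$ which is nonzero on every sheet. This is possible because $K$ permutes the sheets transitively.

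\begin{lemma}\label{coords}
An open subset of full measure in $\cZ^\circ$ has coordinates $(\theta,s,y)$, with $y$ ranging over $\R$, in which $c=\partial_y$ and the intensity is $d\theta\,ds\,dy$.
\end{lemma}
\begin{proof}
The field $c$ commutes with the fields $\phi(\bar w)e$. So $c(\phi(\bar w))/\phi(\bar w)$ is a function $\gamma$ independent of $\phi$. It is $\mathsf N$-invariant, so it depends only on $\bar w$. By $[H,c]=-Mc$ it is homogeneous of degree $M/n$.

Let $\mathsf e$ be the Euler field $w\mapsto w$. The field $c-\gamma\mathsf e$ is tangent to the $\mathsf N$-orbits and commutes with $\mathsf N$. On each orbit it therefore generates right translations by a one-parameter subgroup of $\mathsf N$. These preserve the invariant measure, as $\mathsf N$ is nilpotent. Hence
\[
0=\operatorname{div}c=\operatorname{div}(\gamma\mathsf e)=(M/n+d)\gamma .
\]
So $\gamma=0$, and $c$ is complete with polynomial orbits of bounded degree. On each sheet choose a linear function $\phi$ of $w$ and $i\geq1$ with $c^i\phi\not\equiv0$ and $c^{i+1}\phi\equiv0$. On the invariant set $\{c^i\phi\neq0\}$ take $y=c^{i-1}\phi/c^i\phi$, and let $s$ range over $\{y=0\}$.
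\end{proof}

Let $V$ be the space of polynomials of degree at most $M$. It acts on $Y^\circ$, commuting with $A$, by
\[
P\cdot(\theta,s,y)=(\theta,s,y+P(\theta)).
\]
Let $\fs_i$ be the space of fields in $\fv_i$ which are everywhere parallel to $c$. Put
\[
\sigma=\dim\fv_M+\dim\fs_M+2\dim\fs_{M-1}.
\]

\begin{lemma}\label{modes}
There is a space $\fl$ of linear maps $V\to\fv$, with $\dim\fl\leq\sigma$, which has the following property. Let $X$ be an integrable map from a ball in $V$ to $\fv$. Suppose that for almost all $x$ in an open set meeting every sheet, and on almost every hyperplane $\{P(\theta)=\mathrm{const}\}$, we have
\begin{equation}\label{constraint}
X(P)(x)=D+\beta P'(\theta)\,c
\end{equation}
with $D$ and $\beta$ independent of $P$. Then $X$ is the sum of a constant and an element of $\fl$.
\end{lemma}
\begin{proof}
The condition survives mollification, so let $X$ be smooth. The second derivative $X''(h,h_1)(x)$ vanishes if both $h,h_1\in V$ vanish at $\theta$, or if $h$ has a double zero there. So $X''(h,h)=h^2X_1+hh'X_2$ for analytic fields $X_1,X_2$. For $h=(\theta-\theta_0)^M$ this element of $\fv$ vanishes to order $2M-1>M$ at $\theta_0$. By \eqref{vert} it is zero. Varying $\theta_0$ gives $X_1=X_2=0$.

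Thus $X$ is affine. Its linear part has the form $h\mapsto hX_1+h'\beta c$, where $X_1$ and $\beta c$ are polynomial in $\theta$. Let $\fl$ be the space of all maps $V\to\fv$ of this form. Take $h=\theta^M$ and $h=\theta^{M-1}$ and compare with \eqref{vert}. We find
\[
\beta=\beta_0+\beta_1\theta+\beta_2\theta^2,\qquad\theta X_1+M\beta c=M\beta_0c+\theta X_3,
\]
with $X_3\in\fv_M$, $\beta_2c\in\fs_M$ and $\beta_0c,\beta_1c\in\fs_{M-1}$. These four fields determine the map.
\end{proof}

\section{Counting orbit segments}\label{count}

We show that a set of positive measure has at most $L^{\sigma+1/8}$ essentially different $V$-orbit segments of radius $L$. We then show that each of them accounts for measure $O(L^{-\sigma-1/4})$.

\subsection{Notation and setup}

Take $Q=[-R,R]\times Q_0\times[-R,R]$ in the coordinates $(\theta,s,y)$, where $R\geq2$ and $Q_0$ is a compact domain with smooth boundary. Choose it large enough for Lemma \ref{lie}(3). Distances are measured in a product metric. Let $B_L\subset V$ be the Euclidean ball of radius $L$, and let $\mathbf v(\theta)=(1,\theta,\dots,\theta^M)$. Constants may depend on $\fg$, $q$ and $Q$.

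For $\psi\in L^1(Y^\circ)$, consider its average over $B_L\times A(j)$ at $\omega$. This tends to $\EE\psi$ almost surely as first $L\to\infty$ and then $j\to\infty$. By Egorov's theorem there are a set $\cG$ of measure at least $\frac12$ and thresholds $L_j\to\infty$ such that the convergence as $j\to\infty$ is uniform for $\omega\in\cG$ and $L\geq L_j$. We arrange this for a countable family of $\psi$. The family determines weak convergence and includes the local counts used below, their $A(i)$-averages and the squares of these. A \emph{sequence} will mean a sequence of data with $j\to\infty$, $L\geq L_j$ and configurations in $\cG$.

Let $\omega,\omega'\in\cG$. Consider the planes $x$ of $\omega$ which meet $A(j)$ and satisfy $|\theta|\leq R$, $s\in Q_0$, $|y|\leq L|\mathbf v(\theta)|$. Call $x$ \emph{$t$-matched at scale $L$} if there is a direction $\ell'$, within $q^{r_0-j}$ of the direction of $x$, with the following property. Every plane of direction $\ell'$ which meets $x\cap A(j)$ is marked in $\omega'$, in the sheet of $x$, with
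\[
L|\theta'-\theta|,\ \operatorname{dist}(s',s),\ |y'-y|\leq t .
\]
For small $t$ these planes all have the same mark, by Lemma \ref{lie}(1). Let $\beta_L(\omega,\omega';t)$ be the number of unmatched $x$ divided by $Lq^j$.

An \emph{incidence} is a triple $(x,P,a)$ with $a\in x\cap A(j)$ and $P\cdot x\in Q$. The \emph{mass} of a set of incidences over a ball is their number averaged over the locations $(P,a)$. Along a sequence, a \emph{$t$-partner} of an incidence is a plane $x'$ of $\omega'$ through $a$, whose direction is within $o(1)$ of that of $x$, with $P\cdot x'$ within $t$ of $P\cdot x$. We fix $\eta>0$, small in terms of $\eps_1$.

\subsection{The upper bound}

\begin{lemma}\label{persist}
Let $t$ be small. Suppose that, along a sequence, the incidences over $B_{(1+2\eta)L}$ without a $t$-partner have mass at most $\mu+o(1)$. Then $\beta_{(1+\eta)L}(\omega,\omega';Ct)\leq C\mu+o(1)$.
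\end{lemma}
\begin{proof}
A \emph{collision} at $(P,a)$ is a pair of non-parallel planes of $P\omega'$ which meet $a+A(r_0)$, have marks in a fixed enlargement of $Q$, and have directions within $o(1)$ of each other. Call an incidence \emph{clean} if it has a $t$-partner and there is no collision. By the choice of $\cG$, the unclean incidences have mass at most $\mu+o(1)$. Let $(x,P,a)$ be clean with partner $x'$, where $|P|\leq(1+\frac32\eta)L$.

Suppose the directions $\ell,\ell'$ are at distance $q^{-i}$ with $i+r_0\leq j$. As $a_1$ ranges over $A(i+r_0)\cap A_\ell$, the value $\ell'\cdot a_1$ is uniform in $q^{-r_0}\Z_q/\Z_q$. For at least half of these $a_1$, no plane parallel to $x'$ through $a+a_1$ is marked in $\cZ^\circ$. A partner there would collide with $x'$, so $(x,P,a+a_1)$ is unclean. By Doob's maximal inequality on $x$, this case has mass $O(\mu)+o(1)$.

Suppose $L|\theta'-\theta|$ exceeds a large constant. Add to $P$ a multiple $\tau$ of the monic linear polynomial vanishing at $\theta$. This fixes $P\cdot x$ and moves $P\cdot x'$ by $\tau(\theta'-\theta)$. For $1\leq\tau|\theta'-\theta|\leq2$ the new incidence is unclean, for the same reason. By the Hardy--Littlewood inequality on lines, this case also has mass $O(\mu)+o(1)$.

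Each plane counted at scale $(1+\eta)L$ carries incidences of mass $\asymp(Lq^j)^{-1}$. So all but a proportion $O(\mu)+o(1)$ of these planes $x$ have a partner $x'$ in neither case. We may also assume that the clean incidences of $x$ form a fixed proportion close to $1$.

Such an $x'$ stays within the collision window at all incidences of $x$. Hence at every clean incidence the partner is parallel to $x'$ and has the same mark. At most $q^{r_0}$ planes of this direction meet $x\cap A(j)$, in equal proportions, so all of them occur as partners. Finally, the function $y'-y+P(\theta')-P(\theta)$ is affine in $P$, and it is $O(t)$ at most of the incidences of $x$. This gives $|y'-y|+L|\theta'-\theta|\ll t$.
\end{proof}

\begin{lemma}\label{extend}
Let $t$ be small and fixed, and suppose $\beta_L(\omega,\omega';t)\leq\beta+o(1)$ along a sequence. Then there is a field $X(P,a)\in\fg$ with $|X|\leq Ct$, defined on $B_{(1+2\eta)L}\times A(j)$ outside a proportion $C\beta^{4/3}+o(1)$. It is constant on cosets of $A(i)$, where $i\to\infty$ slowly. Outside mass $o(1)$, each incidence in its domain has a partner $x'$ with $P\cdot x'$ within $o(1)$ of $\exp(X(P,a))(P\cdot x)$. Consequently
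\[
\beta_{(1+\eta)L}(\omega,\omega';Ct)\leq C\beta^{4/3}+o(1).
\]
\end{lemma}
\begin{proof}
View $(\omega,\omega')$ from a uniform location $(P,a)$. Record $P/L$ and which planes are matched, and pass to a limit along any subsequence. We obtain an $A$-invariant self-joining of $Y^\circ$, with these extra marks. Let $\mathcal I$ be its invariant $\sigma$-algebra. Let $N_1$ count the incidences at the origin which come from planes with $|y|>L|\mathbf v(\theta)|$. Let $N_2$ count those which come from unmatched planes. All other planes through the origin with marks in $Q$ have a mark within $Ct$ in the second copy.

For a plane counted by $N_1$, the vector $\mathbf v(\theta)$ makes an angle $O(\sqrt\eta)$ with $\pm P$. So $\theta$ lies in an interval of length $O(\sqrt\eta)$. Hence $\EE[N_1|\mathcal I]\leq\eps_1/2$ by the choice of $\eta$.

Now expand the square of the $A(i)$-average of $N_2$ as a sum over pairs of planes. Suppose both their values of $\theta$ and their directions are $\gamma$-separated. Before the limit, such a pair contributes $O(\gamma^{-2}L^{-2}q^{-2j})$ to the mean. So these pairs contribute $O(\beta^2\gamma^{-2})$ in total. The planes not separated from a given one have intensity $O(\gamma)$. By ergodicity of the marginal, the other pairs contribute $O(\beta\gamma)$ as $i\to\infty$. With $\gamma=\beta^{1/3}$ we obtain
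\[
\EE\big(\EE[N_2|\mathcal I]^2\big)\ll\beta^{4/3}.
\]
So Lemma \ref{lie}(3) applies to the ergodic components outside a set of measure $O(\beta^{4/3})$. They are graphs of elements $\exp X$. Approximating $X$ by functions of the empirical distribution on $A(i)$ gives the field. The last assertion follows from Lemma \ref{persist}.
\end{proof}

Fix $\kappa>0$, small in terms of the constants so far. For $\omega\in\cG$ put
\[
\cB(\omega,L)=\{\omega'\in\cG:\beta_L(\omega,\omega';\eps)\leq\kappa\}.
\]

\begin{lemma}\label{upper}
There is $C_1$ with the following property. For every $N\geq2$ there are arbitrarily small $\eps>0$, and for each an integer $j$, such that for all large $L$ every subset of a set $\cB(\omega,L)$ is covered by at most $C_1N^\sigma$ sets $\cB(\omega',NL)$ with centres in that subset.
\end{lemma}
\begin{proof}
Suppose not, and choose centres greedily. For every small $\eps$ we get a sequence with configurations $\omega_1,\dots,\omega_p\in\cB(\omega,L)$, where $p>C_1N^\sigma$ is fixed. None of them lies in the set $\cB(\cdot,NL)$ of an earlier one. Take a diagonal sequence in which $\eps\to0$ so slowly that the errors in Lemma \ref{extend} are $o(\eps)$. Fix one of the configurations, call it $\omega'$, and let $X$ be its field.

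\emph{Step 1: tightness.} Iterate Lemma \ref{extend}. After $r$ steps the scale is $(1+\eta)^rL$ and the tolerance is $C^r\eps$. The unmatched proportion is doubly exponentially small in $r$. So on $B_{2NL}\times A(j)$ the fields $X/\eps$ are tight, and their limiting distributions have finite mean. For a matched plane put
\[
D_x(P)=\eps^{-1}\big(0,\ s'-s,\ y'-y+P'(\theta)(\theta'-\theta)\big),
\]
where $s'-s$ is read as a tangent vector. Outside a set of incidences of mass $o(1)$,
\begin{equation}\label{linear}
\eps^{-1}X(P,a)(P\cdot x)=D_x(P)+o(1).
\end{equation}

\emph{Step 2: compactness.} Rescale $P$ by $L$, and identify $A(j)$ with $\Z_q^k/q^j\Z_q^k$. Choose a smooth kernel $\vartheta$ supported in $Q$ such that $\int\vartheta(x)X_0(x)\,dx=X_0$ for all $X_0\in\fg$. On most $A(i)$-cosets the marks are equidistributed. By \eqref{linear}, $X/\eps$ is therefore close in measure to the $A(i)$-average of
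\begin{equation}\label{waves}
\sum_x1_x(a)\,\vartheta(P\cdot x)D_x(P).
\end{equation}
Here the sum is over the $C^r\eps$-matched planes, and the error tends to zero as $r\to\infty$. We show that these averages are precompact in $L^2$ for fixed $r$.

Split the sum into intervals of $\theta$ of length $\gamma$. By the choice of $\cG$, each averaged piece has normalized $L^2$ norm $O_r(\gamma)$. This holds on all larger balls too, once the factors linear in $P$ are removed. Without those factors, the piece has Fourier support in the cone spanned by the vectors $\mathbf v(\theta)$ of its interval. Multiply by a Schwartz cutoff with compact Fourier support which does not vanish on $B_{2N}$. Beyond a frequency depending on $\gamma$, the Fourier supports have bounded overlap. So the high real frequencies have squared norm $O_r(\gamma^{-1}\gamma^2)$.

The Fourier transform of $1_x$ is supported on the multiples of the direction of $x$. A character of order at least $q^e$ determines that direction modulo $q^e$. Splitting by directions modulo $q^e$ shows in the same way that these characters contribute $O_r(q^{-e})$. The Kolmogorov--Riesz criterion now gives precompactness. So along a subsequence $X/\eps$ converges in measure to an integrable map $X_\infty:B_{2N}\times\Z_q^k\to\fg$.

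\emph{Step 3: the limit.} The incidences equidistribute in location, mark and direction. Given a plane and the point $P\cdot x\in Q$, the location is uniform on the product of a real hyperplane and a $q$-adic hyperplane. The coefficients of $D_x$ are tight. Approximating $X_\infty$ by continuous maps, we may pass to the limit in \eqref{linear}. We find that $X_\infty$ takes values in $\fv$ and satisfies \eqref{constraint}. Also, for almost every mark $x$ and direction $\ell$ occurring with it, $X_\infty(P,a)(x)$ depends on $a$ only through $\ell\cdot a$.

A nonconstant Fourier coefficient of $X_\infty$ in $a$ is therefore supported over a single direction modulo $q$. It vanishes by Lemma \ref{lie}(2). By Lemma \ref{modes}, $X_\infty(P)=X_0+X_1(P)$ with $X_1\in\fl$. Lemma \ref{extend} at scale $L$ bounds $X_\infty$ on half of the unit ball. So $|X_0|+|X_1|\ll1$, independently of $N$.

\emph{Step 4: pigeonhole.} Let $\gamma_0$ be a small constant. The possible maps $X_\infty$ fall into $O_{\gamma_0}(N^\sigma)$ classes of uniform diameter at most $\gamma_0$ on $B_{2N}$. If $C_1$ is large, two of the $\omega_i$ fall into the same class. At all but $o(1)$ of the locations they are the images of $\omega$ under group elements at distance $O(\gamma_0\eps)$. So outside mass $o(1)$, the incidences of the earlier one have $O(\gamma_0\eps)$-partners in the later one. For small $\gamma_0$, Lemma \ref{persist} shows that $\beta_{NL}(\cdot,\cdot\,;\eps)=o(1)$ for this pair. This contradicts the choice of the $\omega_i$.
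\end{proof}

\subsection{The lower bound}

Fix $N$ with $C_1\leq N^{1/8}$. Then fix a small $\eps$ and an integer $j$ as in Lemma \ref{upper}. Let $L$ run through the powers of $N$.

\begin{lemma}\label{lower}
After shrinking $\cG$ to a set of positive measure, every $\cB(\omega_0,L)$ has measure $O(L^{-\sigma-1/4})$.
\end{lemma}
\begin{proof}
Fix a small $\delta'>0$. For $a\in A(j)$, consider the marks of the planes through $a$, with $(\theta,s)$ in a fixed compact set and $|y|\ll L$. Call two of them \emph{neighbours} if $|\theta-\theta'|\leq1/L$ and $|y-y'|\leq L^{1-\delta'}$. Since the first two moments are Poisson, Chebyshev's inequality and the Borel--Cantelli lemma give the following almost surely.
\begin{itemize}
\item[(i)] Only $o(L)$ points have a neighbour.
\item[(ii)] For $\theta_0\in[-1,1]$ outside a set of measure $o(1)$, and all dyadic $\rho\in[L^{-2/3},1]$, the points with $|\theta-\theta_0|\leq\rho$ and $|y|\leq L$ have asymptotically their expected number. They equidistribute in $((\theta-\theta_0)/\rho,s)$.
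\end{itemize}
Shrink $\cG$ so that these statements hold uniformly on it.

Let $\omega\in\cB(\omega_0,L)$. For half of the $a\in A(j)$, only $O(\kappa L)$ points of $\omega_0$ are unmatched. By (i) we may also count as unmatched those whose partner has a neighbour. Apply the Hardy--Littlewood inequality in $\theta$. For half of the $\theta_0$, each strip in (ii) contains only a proportion $O(\kappa)$ of unmatched points. By Fubini's theorem, one pair $(a,\theta_0)$ has this property for all $\omega$ in a set $\cB'$ which carries a fixed proportion of the measure of $\cB(\omega_0,L)$. We may assume that (ii) holds for $\omega_0$ at $\theta_0$.

Let $\cC'$ be a complement of $\fs_M$ in $\fv_M$. Consider the fields
\[
Z=(\theta-\theta_0)^MZ'+\sum_{i=0}^M(\theta-\theta_0)^iZ_i,\qquad Z'\in\cC',\quad Z_M\in\fs_M,\quad Z_i\in\fs_{M-1}\ \ (i<M).
\]
They form an abelian subalgebra of $\fg$ which commutes with $\partial_y$. The sum over $i$ generates a translation of $y$ by a function of $(\theta,s)$. Put
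\[
|Z|_\rho=\rho^M|Z'|+\sum_i\rho^i|Z_i|,\qquad\|Z\|_\rho=\rho^M|Z'|+L^{\delta'-1}\sum_i\rho^i|Z_i| .
\]
We claim that, for a small constant $\gamma_1$,
\begin{equation}\label{step}
\omega\in\cB',\quad e^Z\omega\in\cB',\quad\|Z\|_\rho\leq\gamma_1\quad\Longrightarrow\quad|Z|_\rho\ll\eps .
\end{equation}

Let $x_0$ be a point of $\omega_0$ in the strip of width $\rho$, matched with $x$ in $\omega$ and with $x'$ in $e^Z\omega$. On the strip, $e^{-Z}$ fixes $\theta$, moves $s$ by $O(\gamma_1)$ and moves $y$ by $O(\gamma_1L^{1-\delta'})$. Since $x$ has no neighbour, $e^{-Z}x'=x$. So $e^Z$ moves $x$ by $O(\eps)$, for all but a proportion $O(\kappa)$ of the $x_0$. On the other hand, this displacement is $Z(x)+O(\gamma_1|Z|_\rho)$. In the variable $(\theta-\theta_0)/\rho$ the fields $Z$ form a fixed finite dimensional space. So by (ii), $|Z(x)|\gg|Z|_\rho$ for a proportion of the $x_0$ which is bounded below independently of $\kappa$ and of small $\eps$. This proves \eqref{step}.

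We have $\|Z\|_{2\rho}\leq2^M|Z|_\rho$. So for small $\eps$ we may iterate \eqref{step}, from the smallest dyadic width $\rho_0\asymp L^{-2/3}$ up to $\rho=1$. Thus if $\|Z\|_{\rho_0}\leq\gamma_1$ and both $\omega$ and $e^Z\omega$ lie in $\cB'$, then $|Z|_1\ll1$. Put $\mathcal K=\{\|Z\|_{\rho_0}\leq\gamma_1/2\}$. For every $\omega$, the set of $Z\in\mathcal K$ with $e^Z\omega\in\cB'$ has bounded volume. The maps $e^Z$ preserve the measure. Integrating in $\omega$ shows that $\cB'$ has measure $O(1/\vol\mathcal K)$.

Finally $\vol\mathcal K\gg L^{\sigma'}$, where
\[
\sigma'=(1-\delta')\big(M\dim\fs_{M-1}+\dim\fs_M\big)+\frac{2M}3\dim\fv_M .
\]
Since $M\geq2$ and $\fv_M\neq0$, we have $\sigma'\geq\sigma+\frac13-O(\delta')\geq\sigma+\frac14$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{poisson}]
Let first $\nu=m$, and suppose the theorem fails. Fix a large power $L_0$ of $N$. At this scale only finitely many planes of each configuration are involved. By separability, some $\cB(\omega,L_0)$ has positive measure. By Lemma \ref{upper} it is covered by $O(L^{\sigma+1/8})$ sets $\cB(\omega',L)$. By Lemma \ref{lower} its measure is $O(L^{-1/8})$ for arbitrarily large $L$. This is a contradiction.

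Replacing $\Lambda$ by $u_1\Lambda$ translates the point process by $1/T$ in $\theta$. The map $u_1$ is ergodic by Moore's theorem. For such asymptotically invariant variables, convergence in law under $m$ implies convergence to the same limit under every $\nu\ll m$ \cite{Zw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gumbel}]
Let $D\subset\cW$ be the set of orbits which meet $B$. For $w\in\cW$, let $\psi_T(w)$ be the length of time its orbit spends in $\bigcup_{0\leq t\leq T}u_{-t}B$, divided by $T$. Then $\psi_T\to1_D$ pointwise. For $T\geq1$ we have $\psi_T\leq2\psi_1$, and $\psi_1$ is integrable. So the limit defining $w_E$ exists, and $w_E=\lambda(D)/2\zeta(d)\in(0,\infty)$.

The event $M_T\leq r+\frac1d\log T$ says that no primitive vector lies in $\bigcup_{0\leq t\leq T}u_{-t}(e^{-r}T^{-1/d}B)$. By the same domination, the indicator of the preimage of this set under $\chi_T$ converges in $L^1$ to that of $[0,1]\times e^{-r}D$. By Siegel's formula the intensity does not depend on $T$. So we may approximate in $L^1$ by compact sets with null boundary and apply Theorem \ref{poisson}. The limiting mean number of pairs $\pm v$ is $w_Ee^{-dr}$.
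\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
For rank one, \cite[Theorem 1]{MSY} and the remark there on conjugate actions give a limit whose left tail decays only exponentially. It is therefore not Gumbel. The other cases are Theorem \ref{gumbel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{forms}]
Write $\R^4=\R^2\times\R^2$ and take $u_t(a,b)=(a+tb,b)$. Then $\mathsf q(a,b)=\det(a,b)$ and $\cW=\{b\neq0,\ a\perp b\}$. In the coordinates $b$ and $y=\det(a,b)$ we have $d\lambda=db\,dy$. Put $T=R^4$ and apply the map $(a,b)\mapsto(T^{-1/2}a,T^{1/2}b)$, which preserves $m$ and $\mathsf q$. It sends $\chi_T(\theta,(a,b))$ to $v=R(a/T-\theta b,\,b)$, and $R^2\mathsf q(v)=y$.

The sets $\{|v|\leq R,\ |\mathsf q(v)|\leq tR^{-2}\}$ thus correspond to sets increasing to $\{(1+\theta^2)|b|^2\leq1,\ |y|\leq t\}$, up to a null set. This has measure $2\pi^2t$. The minimum is attained at a primitive vector, so Theorem \ref{poisson} gives the result for $\nu=m$.

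For general $\nu$, by approximation let its density be bounded. Let $\mathsf P$ be a limit under $\nu$ of the process of points $\pm(v/R,R^2\mathsf q(v))$. It has a bounded density with respect to the Poisson limit under $m$. Replace $\Lambda$ by $\exp(X/R^4)\Lambda$, with $X\in\mathfrak{sl}_4(\R)$. This changes $\nu$ by $o(1)$ in total variation. In the limit it acts by $(v,y)\mapsto(v,y+d\mathsf q_v(Xv))$. For generic $X$ this shear is dissipative, so it is ergodic for the Poisson process. The density of $\mathsf P$ is invariant under it, and is therefore constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} J. S. Athreya and G. A. Margulis, \emph{Logarithm laws for unipotent flows, I}, J. Mod. Dyn. 3 (2009).
\bibitem{Au} T. Austin, \emph{Pleasant extensions retaining algebraic structure, I}, J. Anal. Math. 125 (2015).
\bibitem{dJR} A. del Junco and D. Rudolph, \emph{On ergodic actions whose self-joinings are graphs}, Ergodic Theory Dynam. Systems 7 (1987).
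\bibitem{DFL} D. Dolgopyat, B. Fayad and S. Liu, \emph{Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J. Mod. Dyn. 18 (2022).
\bibitem{GMO} A. Gorodnik, F. Maucourant and H. Oh, \emph{Manin's and Peyre's conjectures on rational points and adelic mixing}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
\bibitem{HT} R. Howe and E.-C. Tan, \emph{Non-abelian harmonic analysis}, Springer, 1992.
\bibitem{Ka} O. Kallenberg, \emph{A counterexample to R. Davidson's conjecture on line processes}, Math. Proc. Cambridge Philos. Soc. 82 (1977).
\bibitem{KMW} W. Kim, J. Marklof and M. Welsh, \emph{Values of ternary quadratic forms at integers and the Berry--Tabor conjecture for 3-tori}, arXiv:2601.03209.
\bibitem{K1} M. S. Kirsebom, \emph{Extreme value theory for random walks on homogeneous spaces}, arXiv:1304.1006.
\bibitem{K2} M. S. Kirsebom, \emph{Extreme value distributions for one-parameter actions on homogeneous spaces}, arXiv:1503.09191.
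\bibitem{KMK} M. Kirsebom and K. Mallahi-Karai, \emph{On an extreme value law for the unipotent flow on $\SL_2(\R)/\SL_2(\Z)$}, arXiv:2209.07283.
\bibitem{KM} D. Y. Kleinbock and G. A. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999).
\bibitem{MT} G. A. Margulis and G. M. Tomanov, \emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces}, Invent. Math. 116 (1994).
\bibitem{MP} J. Marklof and M. Pollicott, \emph{Extreme events for horocycle flows}, arXiv:2408.01781.
\bibitem{MSY} J. Marklof, A. Str\"ombergsson and S. Yu, \emph{Extreme events and impact statistics for unipotent actions on the space of lattices}, arXiv:2510.11371.
\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, 1955.
\bibitem{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002).
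\bibitem{Po} M. Pollicott, \emph{Limiting distributions for geodesics excursions on the modular surface}, Contemp. Math. 484 (2009).
\bibitem{Ra} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. 134 (1991).
\bibitem{Su} D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. 149 (1982).
\bibitem{Ve} W. A. Veech, \emph{A criterion for a process to be prime}, Monatsh. Math. 94 (1982).
\bibitem{We} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.
\bibitem{Zw} R. Zweim\"uller, \emph{Mixing limit theorems for ergodic transformations}, J. Theoret. Probab. 20 (2007).
\end{thebibliography}
\end{document}
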